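\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\H}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pa}{\partial}
\newcommand{\zbar}{\bar z}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the bounded powers criterion]
{A short proof of the bounded powers criterion for harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the criterion of Aleman, Pacheco and Wood
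for a harmonic map from a Riemann surface into $\U(n)$ to be of finite uniton
number. The proof uses no unitons, holomorphic structures or regularity theory,
and it shows that the criterion need only be tested at one point.
\end{abstract}

\maketitle

\section{Summary of results}

A.~Aleman, R.~Pacheco and J.C.~Wood \cite[Theorem 3.6]{APW} characterized the
extended solutions $W$ of finite uniton number in three ways: $W$ lies in a
fixed subspace of the Grassmannian model; its Gauss sequence stabilizes; the
powers of a certain differential operator have poles of bounded order in the
loop parameter $\la$. We reprove all these equivalences in Theorem
\ref{th:main}. The proof rests on one observation, Proposition \ref{prop:key}:
the poles have order at most $k$ at a point $p$ exactly when
$W(z)\subseteq\la^{-k}W(p)$ for every $z$. Exchanging $p$ and $z$ and taking
adjoints then exhibits a polynomial extended solution directly. The only tools
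are the Cauchy--Pompeiu formula, the argument principle and linear algebra. As a
by-product, the criterion can be checked at a single point. In Corollary
\ref{cor:maps} we extend this to harmonic maps which are not assumed to have a
global extended solution.

\section{Introduction and Preliminaries}

Throughout, $M$ is a connected Riemann surface, compact or not, $z$ is a local
complex coordinate, and $\N=\{0,1,2,\ldots\}$. For a smooth map
$\varphi:M\to\U(n)$ write
$\frac12\varphi^{-1}d\varphi=A^\varphi_z\,dz+A^\varphi_{\zbar}\,d\zbar$. The map
is \emph{harmonic} when
$\pa_{\zbar}A^\varphi_z+\pa_zA^\varphi_{\zbar}=0$. Following K.~Uhlenbeck
\cite{Uh}, an \emph{extended solution} associated to $\varphi$ is a smooth map
$\Phi:S^1\times M\to\U(n)$ with $\Phi(1,\cdot)=I$ and
\begin{equation}\label{eq:ext}
\Phi^{-1}d\Phi=(1-\la^{-1})A^\varphi_z\,dz+(1-\la)A^\varphi_{\zbar}\,d\zbar,
\qquad \la\in S^1.
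\end{equation}
We suppress $\la$, so that $\Phi(z)$ stands for the loop $\Phi(\cdot,z)$. Any
two such solutions differ by a left factor which is a smooth unitary loop
independent of $z$. The map $\varphi$ is of \emph{finite uniton number} if it
has an associated extended solution on $M$ of the form
$\sum_{|j|\le k}C_j(z)\la^j$. We call such an expression a \emph{trigonometric
polynomial of degree at most $k$}.

Let $\H_+$ be the Hardy space of those functions in $L^2(S^1,\C^n)$ which have
no negative Fourier coefficients. G.~Segal's \emph{Grassmannian model}
\cite{Se} replaces $\Phi$ by the family of subspaces $W(z)=\Phi(z)\H_+$. This
family is also called an extended solution, and is said to be of finite uniton
number when $\varphi$ is. In constructions such as that of \cite{DPW}, one knows
$W$ through a different representation
\begin{equation}\label{eq:W}
W(z)=\Phi(z)\H_+=\psi(z)\H_+,\qquad
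\psi:S^1\times M\to\GL(n,\C)\ \text{ smooth}.
\end{equation}
The \emph{bounded powers criterion} of \cite{APW} detects finiteness of the
uniton number from the operator
\begin{equation}\label{eq:T}
T_\psi u=\pa_zu+(\psi^{-1}\pa_z\psi)u=\psi^{-1}\pa_z(\psi u).
\end{equation}
It has since been used to carry many results on harmonic $2$-spheres over to
other surfaces \cite{PW}.

The proof in \cite{APW}, which is the only one we know of, first builds the
Gauss sequence of $W$ as a sequence of extended solutions on the whole of $M$.
This calls for a holomorphic structure in which $A^\varphi_z$ is holomorphic,
the method of filling out zeros from \cite{BW}, a representation theorem for
families of shift-invariant subspaces \cite[Theorem 3.3]{APW}, and the formula
for adding a uniton. We use none of these, and we construct no intermediate
extended solutions. Instead, we compare $W(z)$ with the fixed subspace
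$\la^{-k}W(p)$ and apply unique continuation once.

Several ingredients are due to others. Lemma \ref{lem:carleman} and its proof go
back to T.~Carleman \cite{Ca}, see also \cite{HW}; we merely write them out for
functions with values in a Hilbert space. Normalizing at a base point, and using
unitarity to turn a one-sided bound on a Fourier series into a two-sided one,
are standard devices in this subject, see \cite{Uh} and \cite[\S3]{DW}. For a
constant potential $\eta$, F.E.~Burstall and F.~Pedit
\cite[proof of Proposition A.4]{BP} test finiteness by asking whether
$\la^k\exp(z\eta)$ is holomorphic in $\la$ for all $z$; this is the closest
precedent we know for Proposition \ref{prop:key}. The idea of obtaining a bound
from the zeros of a determinant is taken from \cite{APW}.

\section{The bounded powers criterion}

In this section $W$, $\Phi$ and $\psi$ are as in \eqref{eq:W}.

\subsection{The Grassmannian model}

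Let $\Lambda^+$ be the algebra of smooth loops $X:S^1\to\gl(n,\C)$ with no
negative Fourier coefficients, equivalently, with $X\H_+\subseteq\H_+$. Such
loops extend holomorphically to the unit disc. If $X$ is smooth in $(\la,z)$ and
has values in $\Lambda^+$, then so have its derivatives in $z$ and $\zbar$. Set
\[
X_r=\psi^{-1}\pa_z^r\psi,\qquad Y_r=\psi^{-1}\pa_{\zbar}^r\psi .
\]
Then
\begin{equation}\label{eq:XY}
\la^rX_r\in\Lambda^+\quad\text{and}\quad Y_r\in\Lambda^+\qquad(r\in\N).
\end{equation}
Indeed, $h=\Phi^{-1}\psi$ and its inverse have values in $\Lambda^+$ by
\eqref{eq:W}, so the case $r=1$ follows from \eqref{eq:ext} and
$\psi^{-1}d\psi=h^{-1}(\Phi^{-1}d\Phi)h+h^{-1}dh$. The other cases follow from
$X_{r+1}=\pa_zX_r+X_1X_r$ and $Y_{r+1}=\pa_{\zbar}Y_r+Y_1Y_r$.

For $u\in C^\infty(M,\C^n)$, formula \eqref{eq:T} gives
$T_\psi^ru=\sum_j\binom rjX_j\,\pa_z^{r-j}u$, which equals $X_ru$ when $u$ is
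constant. Hence, given $k\in\N$ and $p\in M$, we have
$\la^k(T_\psi^ru)(p)\in\H_+$ for all $r$ and $u$ if and only if
\begin{equation}\label{eq:bound}
\la^kX_r(p)\in\Lambda^+\quad\text{for all } r\in\N.
\end{equation}
To interpret this condition we need a classical lemma. Call a smooth map
\emph{flat} at a point if it vanishes there together with all its derivatives.

\begin{lemma}[Carleman]\label{lem:carleman}
Let $f$ be a smooth map from $M$ to a complex Hilbert space which locally
satisfies an inequality $\|\pa_{\zbar}f\|\le C\|f\|$. If $f$ is flat at one
point, then $f\equiv0$.
\end{lemma}

\begin{proof}
The set of flat points is closed, so it suffices to show that it is open. Centre
the coordinate at a flat point, and take a disc $\Delta=\{|z|<\rho\}$ such that
the inequality holds near $\overline\Delta$ and $8C\rho\le1$. For each $N\in\N$,
the map $g=(\rho/z)^Nf$ is smooth and satisfies $\|\pa_{\zbar}g\|\le C\|g\|$.
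With $m$ denoting area, the Cauchy--Pompeiu formula gives
\[
\|g(z)\|\le\frac1{2\pi}\int_{\pa\Delta}\frac{\|f(t)\|}{|t-z|}\,|dt|
+\frac C\pi\int_\Delta\frac{\|g(t)\|}{|t-z|}\,dm(t),\qquad z\in\Delta.
\]
Integrate over $z\in\Delta$, using $\int_\Delta|t-z|^{-1}dm(z)\le4\pi\rho$ for
$|t|\le\rho$. The last term contributes at most $\frac12\int_\Delta\|g\|\,dm$,
so
\[
\int_\Delta(\rho/|z|)^N\|f\|\,dm\le4\rho\int_{\pa\Delta}\|f\|\,|dt|.
\]
Letting $N\to\infty$ shows that $f=0$ on $\Delta$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $k\in\N$ and $p\in M$. Then \eqref{eq:bound} holds if and only if
$W(z)\subseteq\la^{-k}W(p)$ for all $z\in M$. In particular, \eqref{eq:bound}
depends neither on the choice of $\psi$ nor on the coordinate.
\end{proposition}

\begin{proof}
Let $P_-$ be the orthogonal projection of $L^2(S^1,\gl(n,\C))$ onto the negative
Fourier modes, and set
\[
K(z)=\la^k\psi(p)^{-1}\psi(z),\qquad f(z)=P_-K(z).
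\]
The inclusion $W(z)\subseteq\la^{-k}W(p)$ says that $f(z)=0$. Since
$\pa_z^rK(p)=\la^kX_r(p)$, condition \eqref{eq:bound} says that $\pa_z^rf(p)=0$
for all $r$. This proves the `if' part.

Conversely, assume \eqref{eq:bound}. As $\pa_{\zbar}^sK=KY_s$, Leibniz' rule and
\eqref{eq:XY} give
\[
\pa_z^r\pa_{\zbar}^sK(p)
=\sum_j\binom rj\la^kX_j(p)\,\pa_z^{r-j}Y_s(p)\in\Lambda^+,
\]
so $f$ is flat at $p$. Moreover, $(K-f)Y_1$ has no negative modes, so
\[
\pa_{\zbar}f=P_-(KY_1)=P_-(fY_1),\quad\text{whence}\quad
\|\pa_{\zbar}f\|\le\max_{\la\in S^1}\|Y_1\|\cdot\|f\|.
\]
By Lemma \ref{lem:carleman}, $f\equiv0$.
\end{proof}

\subsection{The Gauss sequence}

By Leibniz' rule, the fibre at $z$ of $W+\pa_zW+\cdots+\pa_z^iW$ is
\[
W_{[i]}(z)=\psi(z)\sum_{r=0}^iX_r(z)\H_+ .
\]
By \eqref{eq:XY}, the quotient $\psi^{-1}W_{[i]}/\H_+$ is spanned by finitely
many vectors depending smoothly on $z$, namely the classes of
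\begin{equation}\label{eq:columns}
\text{the columns of }\la^jX_r,\qquad 0\le j<r\le i.
\end{equation}
Its dimension therefore attains its maximum
\[
d_i=\max_{z\in M}\,\dim\bigl(W_{[i]}(z)/W(z)\bigr)
\]
on an open set, and $d_0\le d_1\le\cdots$. We say that \emph{the Gauss sequence
stabilizes} if $d_{i+1}=d_i$ for some $i$.

This agrees with the usage in \cite[\S3.2]{APW}. There the Gauss sequence
consists of nested subbundles $W_{(i)}\supseteq W$, where $W_{(i)}$ equals
$W_{[i]}$ off a discrete set. So $W_{(i)}/W$ has rank $d_i$, and
$W_{(i+1)}=W_{(i)}$ if and only if $d_{i+1}=d_i$. Our proof makes no use of the
existence of these subbundles.

\subsection{The criterion}

The equivalence of (i)--(iv) below is \cite[Theorem 3.6]{APW}.

\begin{theorem}\label{th:main}
Let $W=\Phi\H_+=\psi\H_+$ be an extended solution as in \eqref{eq:W}. The
following are equivalent:
\begin{enumerate}
\item[(i)] $W$ is of finite uniton number;
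\item[(ii)] there is a smooth loop $\hat\Phi:S^1\to\U(n)$ such that
$W(z)\subseteq\hat\Phi\H_+$ for all $z\in M$;
\item[(iii)] the Gauss sequence of $W$ stabilizes;
\item[(iv)] there is $k\in\N$ such that $\la^k(T_\psi^ru)(p)\in\H_+$ for all
$r\in\N$, $u\in C^\infty(M,\C^n)$ and $p\in M$; that is, \eqref{eq:bound} holds
at every point with the same $k$;
\item[(v)] condition \eqref{eq:bound} holds for some $k\in\N$ and some $p\in M$.
\end{enumerate}
If {\rm(iv)} holds, then $\Phi(p)^{-1}\Phi$ is a trigonometric polynomial of
degree at most $k$ for every $p\in M$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Write $\Phi=v\Phi_0$, where $v$ is independent of $z$
and $\Phi_0$ has degree at most $k$. Take $\hat\Phi=\la^{-k}v$.

(ii) $\Rightarrow$ (iv). The map $F=\hat\Phi^{-1}\psi$ has values in
$\Lambda^+$, and $X_r=F^{-1}\pa_z^rF$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
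(\det F)\,X_r=(\adj F)\,\pa_z^rF\in\Lambda^+.
\end{equation}
The number $k$ of zeros of $\det F(z)$ in the unit disc, counted with
multiplicity, is its winding number on $S^1$, and so does not depend on $z$. By
\eqref{eq:XY}, the only possible singularity of $X_r$ in the disc is a pole at
$\la=0$. By \eqref{eq:cramer}, its order is at most $k$.

(iv) $\Rightarrow$ (i). By Proposition \ref{prop:key},
$W(z)\subseteq\la^{-k}W(p)$ for all $p,z\in M$. Thus the Fourier series of
$\Phi(p)^{-1}\Phi(z)$ has no terms below $\la^{-k}$. The same is true of its
adjoint $\Phi(z)^{-1}\Phi(p)$, so it has no terms above $\la^k$ either. For
fixed $p$, the extended solution $\Phi(p)^{-1}\Phi$ is therefore a trigonometric
polynomial of degree at most $k$. This also proves the last assertion.

(iv) $\Rightarrow$ (iii). We have $W_{[i]}\subseteq\la^{-k}W$, so the
non-decreasing integers $d_i$ are bounded by $nk$.

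(iii) $\Rightarrow$ (v). Let $d_{i+1}=d_i$, and choose $d_i$ of the vectors
\eqref{eq:columns} which are independent modulo $\H_+$ at some point $p$. Near
$p$ they stay independent, and so form a basis of $\psi^{-1}W_{[i+1]}/\H_+$.
Expanding the columns of $X_{i+1}$ in this basis, we obtain, near $p$,
\[
\pa_z^{i+1}\psi=\sum_{r=0}^i(\pa_z^r\psi)\,C_r,
\]
where the $C_r$ are smooth with values in $\Lambda^+$ (the remainder in $\H_+$
goes into $C_0$). Differentiating repeatedly shows that every $\pa_z^s\psi$ is a
sum of this form. By \eqref{eq:XY}, condition \eqref{eq:bound} holds at $p$ with
$k=i$.

(v) $\Rightarrow$ (ii). By Proposition \ref{prop:key}, we may take
$\hat\Phi=\la^{-k}\Phi(p)$.
\end{proof}

\begin{remark}\rm
The degree bound is exact. If all the loops $\Phi(p)^{-1}\Phi(z)$ have degree at
most $k$, then (iv) holds with that $k$, by the `if' part of Proposition
\ref{prop:key}.
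\end{remark}

\section{Application to harmonic maps}

A harmonic map need not have an extended solution on all of $M$, but it has one
whenever $M$ is simply connected \cite[Theorem 2.2]{Uh}. Set
$T_\varphi=\pa_z+(1-\la^{-1})A^\varphi_z$. For any local extended solution
$\psi=\Phi$ associated to $\varphi$, we have $T_\psi=T_\varphi$ and
$X_r=T_\varphi^rI$, a polynomial in $\la^{-1}$. The next result recovers
\cite[Corollaries 4.2 and 4.3]{APW}, with a point in place of an open set.

\begin{corollary}\label{cor:maps}
Let $\varphi:M\to\U(n)$ be harmonic and let $p\in M$. Then $\varphi$ is of
finite uniton number if and only if the polynomials $(T_\varphi^rI)(p)$,
$r\in\N$, have bounded degree in $\la^{-1}$.
\end{corollary}

\begin{proof}
The `only if' part is contained in Theorem \ref{th:main}. For the converse, lift
$\varphi$ to the universal cover $\wt M$, choose $q\in\wt M$ above $p$, and take
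the associated extended solution $\Phi$ on $\wt M$ with $\Phi(q)=I$. It
satisfies (v), and so is a trigonometric polynomial, of degree at most $k$, say.
It remains to show that $\Phi$ descends to $M$.

For a deck transformation $\sigma$ we have $\Phi\circ\sigma=\ga\Phi$, where
$\ga$ is a loop with $\ga(1)=I$. The unitary loops $\ga^s=\Phi(\sigma^sq)$,
$s\in\N$, have degree at most $k$ and Fourier coefficients of norm at most $1$.
Hence each of their derivatives at $\la=1$ is bounded independently of $s$. If
$\ga\ne I$, then $\ga=I+(\la-1)^jC+\cdots$ with $j\ge1$ and $C\neq0$, so that
$\ga^s=I+s(\la-1)^jC+\cdots$. This contradicts the bound, so $\ga=I$.
\end{proof}

\end{document}
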